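\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\exend}{\hfill $\Diamond$}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\tm}[1]{\langle #1\rangle}
\newcommand{\tend}{\mathrm{end}}
\newcommand{\tgap}{\mathrm{gap}}

\begin{document}

\title[Random substitutions with many measures of maximal entropy]{Primitive random substitutions with \\[2mm] uncountably many measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a primitive random substitution on a finite alphabet whose subshift is topologically mixing and has uncountably many ergodic measures of maximal entropy, each of full support. The cause is the overlap between different derivations of the same word. It acts as an interaction between neighbouring inflation words, and this interaction can store an arbitrary binary sequence in the hierarchy. All overlaps in the construction are counted exactly, and the topological entropy is the logarithm of an integer.
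\end{abstract}

\keywords{Random substitutions, topological entropy, measures of maximal entropy, phase transitions}

\subjclass[2020]{37B10, 37B40, 37D35, 52C23}

\maketitle

\section{Introduction}
A random substitution replaces each letter of a word, independently of the other letters, by one of finitely many words. The associated subshifts were proposed as models of quasicrystals with local disorder \cite{gl}, and their general theory was set up in \cite{rs}. They keep the hierarchy of a substitution system but typically have positive topological entropy. For primitive semi-compatible random substitutions, Gohlke \cite{gohlke} showed that this entropy is the growth rate of the number of inflation words; see \cite{gm,mitchell} for extensions. He also pointed to the obstacle to evaluating it: different derivations can produce the same word, and the resulting overlaps are hard to count.

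The next question is which measures attain the entropy, and how many there are. Primitive random substitutions produce all transitive shifts of finite type up to conjugacy \cite{grs}, and these have a unique measure of maximal entropy. They also produce the Dyck shift \cite{gs}, which has two ergodic ones \cite{krieger}. Uniqueness for a class of recognisable systems was proved in \cite{gmrs}. The closest earlier work is by Gohlke and Mitchell \cite{gm}. For recognisable and geometrically compatible random substitutions, they described the measures of maximal entropy of the tiling flow in terms of a Markov chain with finitely many states, and they found an example with more than one. General subshifts can have infinitely many ergodic measures of maximal entropy \cite{haydn}, but to our knowledge no such primitive random substitution was known. There is a good reason to expect that none exists. An inflation word can be exchanged for any other of the same type and level, so a single letter seems to be all the information that passes from large scales to small ones.

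We show that this expectation is false. \emph{There is a primitive random substitution whose subshift is topologically mixing and has continuum many fully supported ergodic measures of maximal entropy} (Theorem~\ref{Thm:main}).

The additional information is carried by the overlaps. Two sets of words have fewer concatenations if the place where they meet cannot be recognised, so a visible border gains entropy. We arrange that the border between two inflation words of level $k$ is visible essentially only if about $k/4$ symbols on one side are a prescribed function of the symbols on the other side. Maximising entropy then enforces a constraint that the rules do not impose, up to an error that is exponentially small in $k$. This suffices to store an infinite sequence. To hide a border, we surround it with material that itself has full entropy. Two quite different structures must therefore have exactly the same entropy, and much of the work goes into counting the overlaps and compensating for them.

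Several ingredients have well-known precedents. Order that is maintained by interactions between blocks of growing size goes back to Dyson \cite{dyson}, and the storage of information in a self-repairing hierarchy to G\'acs \cite{gacs}; compare also \cite{drs}. Duplicating letters to turn energy into entropy is the device of Burton and Steif \cite{bs}. Lemma~\ref{Lem:sequences} is an elementary instance of a Bernoulli factory \cite{ko}, and Lemma~\ref{Lem:graph} adapts the classical observation that the inequality of two words is a context-free condition.

Section~\ref{Sec:setup} introduces weighted random substitutions and the sequences of weights that they can produce. In Section~\ref{Sec:model}, we build and solve a model on a countable alphabet. We turn it into a primitive random substitution on a finite alphabet in Section~\ref{Sec:main} and prove the main result there. Section~\ref{Sec:further} contains some concluding remarks.

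\section{Setup and notation}
\label{Sec:setup}

Let $\mc A$ be an alphabet, finite unless stated otherwise. We write $\mc A^+$ for the non-empty words and $\mc A^*$ for all words. A word $u$ has length $|u|$, reversal $\rev{u}$ and prefix $u|_m$ of length $m$. For sets of words, $UV=\{uv \mid u\in U, v\in V\}$. This product is \emph{unambiguous} if $uv$ determines $u$ and $v$. A set is a \emph{prefix code} if none of its words is a proper prefix of another. Products of prefix codes are unambiguous, and they are again prefix codes.

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns a finite non-empty set $\vartheta(a)\subset\mc A^+$ to each letter $a$. It acts on words by $\vartheta(u_1\cdots u_m)=\vartheta(u_1)\cdots\vartheta(u_m)$ and on sets by taking unions. The elements of $\vartheta^k(a)$ are the \emph{inflation words} of level $k$, and their subwords are called \emph{legal}. The subshift $\mathbb X\subset\mc A^{\mathbb Z}$ consists of the sequences all of whose subwords are legal. We call $\vartheta$ \emph{primitive} if there is a $p$ such that, for all $a$, every letter occurs in some word of $\vartheta^p(a)$.
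\end{definition}

We list the elements of $\vartheta(a)$ as $a\mapsto u\mid u'\mid\cdots$. In a derivation of $k$ steps, the letters present after $k-j$ steps are said to have \emph{level} $j$.

A \emph{weight} is a function $\omega\colon\mc A\to\mathbb Q_{>0}$. It is extended multiplicatively to words and additively to sets of words. We have $\omega(UV)\leqslant\omega(U)\omega(V)$, with equality for unambiguous products. Let $\mc L_n$ be the set of legal words of length $n$. For a shift-invariant probability measure $\mu$ on $\mathbb X$ with entropy $h(\mu)$, put
\[
P\,=\,\lim_{n\to\infty}\frac1n\log\omega(\mc L_n),
\qquad
P_\mu\,=\,h(\mu)+\sum_{a\in\mc A}\mu([a])\log\omega(a).
\]
By the variational principle, $P_\mu\leqslant P$ \cite[Ch.~9]{walters}. For $\omega\equiv1$, the measures with $P_\mu=P$ are the \emph{measures of maximal entropy}.

\begin{example}
Let $U=\{a^i\mid 0\leqslant i<n\}$ and $\omega\equiv1$. Then $\omega(UbU)=n^2$, whereas $\omega(UaU)=2n-1$. The central letter is visible in the first product and hidden in the second. Our construction is built around this difference. \exend
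\end{example}

Rational weights can be traded for additional letters.

\begin{fact}
\label{Fact:lift}
Let $\vartheta$ be primitive and let $q$ be a common denominator of the weights. On the alphabet $\{(a,i)\mid 1\leqslant i\leqslant q\,\omega(a)\}$, let $\widetilde\vartheta(a,i)$ consist of all words that project into $\vartheta(a)$. Then $\widetilde\vartheta$ is primitive, and its subshift has topological entropy $\log q+P$. Every ergodic measure $\mu$ on $\mathbb X$ has an ergodic lift of entropy $\log q+P_\mu$. Full support and topological mixing pass to the lifts.
\end{fact}

Indeed, the legal words of $\widetilde\vartheta$ are all lifts of legal words, so there are $q^n\omega(\mc L_n)$ of length $n$. We lift $\mu$ by choosing the second coordinates independently and uniformly. The result is a factor of the product of $\mu$ with a Bernoulli measure, and hence ergodic.

\begin{definition}
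Let $(x_k)_{k\geqslant0}$ be a coordinate of a sequence of rational vectors with $\mathbf x_{k+1}=F(\mathbf x_k)$, where $F$ is a polynomial map with rational coefficients. We call $(x_k)$
\begin{itemize}
\item \emph{realisable} if the coefficients of $F$ are non-negative, and all entries of $\mathbf x_k$ are positive and grow at most exponentially;
\item \emph{tame} if $\mathbf x_k\to0$, $F(0)=0$, and $DF(0)$ has spectral radius less than $1$.
\end{itemize}
For rational $\rho\geqslant1$, let $\mc T_\rho$ be the set of sequences $c+\rho^{-k}u_k$ with $c\in\mathbb Q$ and $(u_k)$ tame. A sequence of positive rationals is \emph{quasi-geometric} if $x_{k+1}/x_k$ is eventually periodic.
\end{definition}

By adjoining coordinates, we see that both classes are closed under sums, products, shifts and changes of finitely many terms, where positivity has to be kept in the realisable case. Quasi-geometric sequences are realisable. A rational linear recurrence sequence is tame if its characteristic roots lie in the open unit disc. This covers quasi-geometric null sequences and their products with rational polynomials in $k$. Each $\mc T_\rho$ is a $\mathbb Q$-algebra contained in $\mc T_1$.

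\begin{lemma}
\label{Lem:sequences}
\begin{enumerate}
\item Suppose that $\mathbf y_{k+1}=M_k\mathbf y_k+\mathbf c_k$, where $\mathbf y_0$ is rational and the entries of $M_k$ and $\mathbf c_k$ lie in $\mc T_\rho$. If\/ $\lim M_k$ has spectral radius less than $1/\rho$, the entries of\/ $\mathbf y_k$ lie in $\mc T_\rho$.
\item A positive sequence in $\mc T_1$ with a positive limit is realisable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M$ and $\mathbf c$ be the limits, and put $\mathbf y=(1-M)^{-1}\mathbf c$. Then $\mathbf d_k=\rho^k(\mathbf y_k-\mathbf y)$ satisfies $\mathbf d_{k+1}=(\rho M+M_k')\mathbf d_k+\mathbf c_k'$, where $M'_k$ and $\mathbf c'_k$ have tame entries. Hence $\mathbf d_k\to0$. Adjoining $\mathbf d_k$ to the recursions for these entries gives a system with a block triangular derivative at $0$, so $\mathbf d_k$ is tame.

(2) Write the sequence as $c+u_k$, where $u_k$ is the first coordinate of $\mathbf u_k$ and $\mathbf u_{k+1}=F(\mathbf u_k)$. Let $M=DF(0)$. Using the maximal row sum norm, choose $r\geqslant2$ and a rational $0<a<1$ with $\|M^r\|<a^{r-1}$. The vectors $(a^{-i}M^i\mathbf u_k)_{0\leqslant i<r}$ obey a polynomial recursion whose linear part has norm less than $1$. Divide them by a small rational $0<t<c$, which shrinks the non-linear coefficients. We obtain vectors $\mathbf v_k$ with $u_k=tv_{k,1}$ such that, in each component of their recursion, the absolute values of the coefficients sum to less than $1$. After dropping finitely many terms, we have $\|\mathbf v_k\|_\infty<1$. For $p^\pm(x)=(1\pm x)/2$, we have
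\begin{align*}
p^\pm(xy)&\,=\,p^+(x)\,p^\pm(y)+p^-(x)\,p^\mp(y),\\
p^\pm\Bigl(\sum_i a_ix_i\Bigr)&\,=\,\sum_i|a_i|\,p^\pm(\operatorname{sgn}(a_i)x_i)+\frac12\Bigl(1-\sum_i|a_i|\Bigr).
\end{align*}
So the numbers $p^\pm(v_{k,i})\in(0,1)$ obey a polynomial recursion with non-negative coefficients. Finally, $c+u_k=(c-t)+2t\,p^+(v_{k,1})$.
\end{proof}

\section{A model with timers}
\label{Sec:model}

In this section, we construct a weighted random substitution $\varrho$ on an alphabet that is finite except for the \emph{timers} $\tm{\tau,h}$. Here, $h\geqslant0$ is the \emph{age} and $\tau\in\{0,1,2,\ms c,\ms G,\tend,\tgap\}$ is the \emph{type}. Their only rule is $\tm{\tau,h}\mapsto\tm{\tau,h+1}$. A timer $\tm\tau:=\tm{\tau,0}$ that is created at level $h$ thus ends up as $\tm{\tau,h}$. For each type, the weights will form a realisable sequence in $h$.

Three constants will be chosen, in this order: a large integer $N$, a small rational $\eta>0$ and a large integer $\Lambda$. We put
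\[
\varepsilon=\frac1N,\qquad b=N^4,\qquad \nu=\sum_{i=0}^{b-1}\Bigl(1-\frac1b\Bigr)^i\in\Bigl[\frac b2,\,b\Bigr].
\]

We start with the constraint that is to be enforced at the borders. Let $\Gamma=\{0,1,2\}$. For $v\in\{0,1\}^*$, let $v^-$ be $v$ with its last letter, if any, removed. We define a length-preserving map $f$ on $\Gamma^+$. If $\alpha$ contains fewer than two letters $2$, then $f(\alpha)=\alpha$. If $\alpha$ starts with $u2v2$, where $u,v\in\{0,1\}^*$, then
\[
f(\alpha)\,=\,(u\,2\,v\,2\,v^-\,222\cdots)|_{|\alpha|}.
\]
A triple $(\alpha,n,\beta)\in\Gamma^+\times\mathbb N\times\Gamma^+$ is \emph{good} if $n\leqslant4|\alpha|$ and $\beta=f(\alpha)$, and \emph{bad} otherwise. A bad triple stays bad when $n$ is increased.

Let $\ms c$ be a further letter. We consider directed graphs in which each edge appends one letter of $\Gamma\cup\{\ms c\}$ to one of two words. Each path is then labelled by a pair of words.

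\begin{lemma}
\label{Lem:graph}
There is a finite graph of this kind, with a vertex $q_0$ that has no incoming edges and a set of final vertices, with the following properties. The labels of the paths from $q_0$ to final vertices are precisely the pairs $(\alpha,\ms c^n\beta)$ with $(\alpha,n,\beta)$ bad. From any other vertex, at most one path with a given label leads to a final vertex.
\end{lemma}

\begin{proof}
A triple is bad if and only if one of the following holds.
\begin{enumerate}
\item $n>4|\alpha|$.
\item $|\alpha|\neq|\beta|$, or the two words differ at a position that is preceded by at most one $2$ in $\alpha$.
\item $\alpha$ starts with $u2v2$ and $\beta=u'2v'2w$, where $u,v,u',v'\in\{0,1\}^*$ and $w$ is not a prefix of $v^-222\cdots$.
\end{enumerate}
Each condition, together with the form of the input, is decided by a deterministic finite automaton that reads $\alpha$ and $\ms c^n\beta$ once, from left to right, with one head on each word. For (1), it reads four letters $\ms c$ per letter of $\alpha$. For (2), it skips $\ms c^n$ and moves both heads together. For (3), it first moves the heads to the starts of $v$ and $w$ and then moves them together, looking one letter ahead in $v$.

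Let each automaton read its whole input, one letter per move. Replace the detection of the end of a word by a guess, which is recorded in the state and forbids further reading of that word. Given the state and the remaining input, only the correct guesses can be completed. So the resulting graph has the uniqueness property. Take the disjoint union of the three graphs and add a vertex $q_0$ with copies of the edges leaving the three initial states.
\end{proof}

Call a vertex \emph{useful} if some path from $q_0$ to a final vertex visits it after a multiple of five steps. The \emph{cluster letters} are the \emph{plain} letters $0,1,2,\ms c$, a letter $\ms W$, and the \emph{centre} letters $\ms K,\ms J,\ms C,\ms X$ and $\ms X_q$. Here, $q$ runs through the useful vertices and $\ms X_{q_0}:=\ms J$. We first give them the following \emph{clean rules}.
\begin{align*}
a&\mapsto a\quad(a\text{ plain}),\qquad \ms K\mapsto\ms{Kc},\qquad \ms J\mapsto\ms J\mid\ms K,\\
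\ms C&\mapsto\ms C\mid\ms{Cc}^5\mid\ms{Jc}^i\quad(1\leqslant i\leqslant5),\\
\ms W&\mapsto\ms W\mid u\ms Wu'\mid u''\quad(u,u'\in\Gamma^5,\ u''\in\Gamma^+,\ |u''|\leqslant10),\\
\ms X_q&\mapsto\ms X_q\mid\rev u\,\ms X_p\,u'\quad(q\neq q_0,\text{ and }(u,u')\text{ labels a path of length $5$ from $p$ to $q$}),\\
\ms X&\mapsto\ms X\mid\rev u\,\ms X_p\,u'\quad((u,u')\text{ labels a path of length $1,\dots,5$ from $p$ to a final vertex}).
\end{align*}
The letter $\ms X$ produces the bad triples. For primitivity, we must also allow plain letters to turn into something else. The letters $\ms W$ and $\ms C$ will produce the words in which this has happened.

Give each cluster letter $y$ a \emph{marked} twin $\bar y$, which we also count as a cluster letter. Let $S(u)$ be the set of words obtained from $u$ by marking any subset of its letters. We let $\varrho(y)$ be the union of the sets $S(u)$, and $\varrho(\bar y)$ the union of the sets $S(u)\setminus\{u\}$, over all clean rules $y\mapsto u$. For plain $a$, we add the rule $\bar a\mapsto\tm a$. A word without marks and timers is \emph{clean}. Put
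\[
U_h(u)=\varrho^h(S(u)),\qquad T_h(a)=U_h(a)=\{a,\bar a\}\cup\{\tm{a,i}\mid i<h\}\quad(a\text{ plain}).
\]
The words in $U_h(u)$ arise from clean derivations of $h$ steps by marking any letters and by replacing a plain letter $a$, created at level $j$, with any element of $T_j(a)$. Those that are not clean form the set $\varrho^h(S(u)\setminus\{u\})$.

Plain letters, $\ms W$ and their twins get the weight $\varepsilon$. Centre letters and their twins get the weight $\eta\leqslant\varepsilon$. For plain $a$, we set $\omega(\tm{a,h})=\varepsilon(2\nu)^{-h-1}$. Then $\lambda_h:=\omega(T_h(a))$ is independent of $a$, lies in $\mc T_\nu$ and is at most $3\varepsilon$. For large $N$,
\begin{equation}
\label{Eq:small}
\text{the cluster letters and the timers of plain type have total weight less than $1$.}
\end{equation}

The material that hides a border is generated by two letters with $\omega(\ms G)=1-1/b$, $\omega(\ms L)=1$ and
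\[
\varrho(\ms G)=\{\ms G,\tm{\ms G}\}\cup S(\ms X)\cup\bigl(S(\ms{WCW})\setminus\{\ms{WCW}\}\bigr),
\qquad
\varrho(\ms L)=\{(\ms{LG})^i\ms L\mid 0\leqslant i<b\}.
\]
The sets $G_h=\varrho^h(\ms G)$ and $L_h=\varrho^h(\ms L)$ increase with $h$. The elements of $\bigcup_hG_h$ are called \emph{atoms}. Apart from $\ms G$ and the timers of type $\ms G$, each atom contains exactly one centre letter or twin of one, and we call it a \emph{cluster atom}. For $\alpha\in\Gamma^m$ and $\beta\in\Gamma^{m'}$ with $1\leqslant m,m'\leqslant k$, put
\[
Y_k(\alpha,\beta)\,=\,T_{k-m}(\alpha_m)\cdots T_{k-1}(\alpha_1)\;U_k(\ms{Kc})\;T_{k-1}(\beta_1)\cdots T_{k-m'}(\beta_{m'}).
\]
The only clean word in this set is $\rev\alpha\,\ms{Kc}^{k+1}\beta$.

\begin{lemma}
\label{Lem:atoms}
Let $N$ be large.
\begin{enumerate}
\item If $(\alpha,k+1,\beta)$ is good, the clean word in $Y_k(\alpha,\beta)$ is not an atom. With this exception, all words in $Y_k(\alpha,\beta)$ lie in $G_{k+3}$.
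\item The cluster atoms in $G_h$ have total weight $\eta y_h$, where $(y_h)\in\mc T_\nu$ is independent of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every word that the clean rules derive from $\ms W$ or $\ms C$ has a \emph{direct} derivation. It creates the plain letters without waiting, and it uses $\ms J\mapsto\ms K$, if at all, in the last step. It creates the plain letter in position $i$ in step $\lceil i/5\rceil$, where positions are counted from the nearer end for $\ms W$ and from the right for $\ms C$.

Any clean derivation from $\ms C$ or $\ms X$ works inwards, creates at most five plain letters per step, and creates none in the step $\ms J\mapsto\ms K$. So a direct derivation needs no more steps, and creates no letter later, than any other derivation of the same word from $\ms W$ or $\ms C$. The same holds if we compare the direct derivation from $\ms{WCW}$ with a derivation from $\ms X$ that ends with centre $\ms J$ or $\ms K$. Consequently, for $h\geqslant1$, the cluster atoms in $G_{h+1}$ fall into three disjoint sets:
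\begin{enumerate}
\item[(a)] the words in $U_h(\ms{WCW})$ that are not clean;
\item[(b)] the \emph{unfinished} words in $U_h(\ms X)$, meaning those with centre other than $\ms J,\bar{\ms J},\ms K,\bar{\ms K}$;
\item[(c)] the words $\rev\alpha\,\ms{Jc}^n\beta$ of length at most $5h+1$ and the words $\rev\alpha\,\ms{Kc}^n\beta$ of length at most $5h-4$, with $(\alpha,n,\beta)$ bad.
\end{enumerate}
For (c), we used that the rule $\ms K\mapsto\ms{Kc}$ preserves badness.

To prove (1), take $h=k+2$. The clean word has length at most $3k+2$, so (c) settles this case. In the other words of $Y_k(\alpha,\beta)$, count positions from the inner ends of $\rev\alpha$ and $\beta$ and from the right end of $\ms c^{k+1}$. The letter in position $i$ lies in a set $T_j$ with $j\leqslant k+1-i$. The direct derivation creates it at level at least $k+2-i$, so the word belongs to (a).

For (2), the product $U_h(\ms W)U_h(\ms C)U_h(\ms W)$ is unambiguous. Splitting off the first step of the direct derivation, we see that $w_h=\omega(U_h(\ms W))$ and $c_h=\omega(U_h(\ms C))$ satisfy
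\[
w_{h+1}=2\varepsilon+(3\lambda_h)^{10}w_h+\sum_{i=1}^{10}(3\lambda_h)^i,
\qquad
c_{h+1}=2\eta+\lambda_h^5c_h+4\eta\sum_{i=1}^5\lambda_h^i\qquad(h\geqslant1).
\]
The weights of the clean words obey the same recursions with $\varepsilon$ in place of $\lambda_h$ and with the constants $2$ and $4$ halved.

By Lemma~\ref{Lem:graph}, an unfinished word determines its path in the graph. Hence the weights $x_h(q)$ of the unfinished words in $U_h(\ms X_q)$ satisfy
\[
x_{h+1}(q)\,=\,2\eta+\lambda_h^5\sum_{p\neq q_0}n_{pq}\,x_h(p),
\]
where $n_{pq}$ counts the paths of length five from $p$ to $q$. In the same way, the weight of (b) is a polynomial in $\lambda_{h-1}$ and the $x_{h-1}(p)$. The limiting matrices of all these recursions have spectral radius $O(N^{-5})$, while $1/\nu\geqslant N^{-4}$. By Lemma~\ref{Lem:sequences}(1), the weights of (a) and (b) lie in $\mc T_\nu$.

Finally, if we count bad triples by $|\alpha|+n+|\beta|$, their generating function is
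\[
\Bigl(\frac{3x}{1-3x}\Bigr)^2\frac{x}{1-x}\,-\,\sum_{m\geqslant1}3^mx^{2m}\,\frac{x(1-x^{4m})}{1-x}.
\]
It is rational and has no pole in $|x|<1/3$. So the weight of (c) differs from its rational limit by a linear recurrence sequence in $h$ whose roots have modulus at most $(3\varepsilon)^5<1/\nu$. It therefore lies in $\mc T_\nu$. All three weights are proportional to $\eta$.
\end{proof}

We now fix $N\geqslant10$ so large that \eqref{Eq:small} and Lemma~\ref{Lem:atoms} hold, and set
\[
\omega(\tm{\ms G,h})\,=\,\nu^{-h}\Bigl(\frac{1-1/\nu}{b}-\eta\,\nu^h(y_{h+1}-y_h)\Bigr).
\]
The sequence $\nu^h(y_{h+1}-y_h)$ is tame. We fix $\eta$ so small that these weights are positive. They are then realisable by Lemma~\ref{Lem:sequences}(2).

\begin{lemma}
\label{Lem:layers}
For all $h\geqslant0$, we have $\omega(G_h)=1-\nu^{-h}/b$ and $\omega(L_h)=\nu^h$. In particular, the atoms have total weight $1$.
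\end{lemma}

\begin{proof}
The first formula holds for $h=0$, and the timers were chosen to give the right increments. Atoms do not contain $\ms L$. So we may identify a word $\ms Lg_1\ms L\cdots g_n\ms L$ of $L_h$ with the sequence of atoms $(g_1,\ldots,g_n)$, which has the same weight. In this notation, $L_0$ contains only the empty sequence and $L_{h+1}=\bigcup_{i<b}(L_hG_h)^iL_h$. By induction, $L_h$ is closed under taking prefixes and suffixes.

Let $M_h=L_hG_h\setminus L_h$. Every non-empty sequence in $L_h$ lies in $L_hG_h$, so
\[
\omega(M_h)\,=\,\omega(L_h)\,\omega(G_h)-\omega(L_h)+1.
\]
Suppose that $s_0g_1s_1\cdots g_is_i\in(L_hG_h)^iL_h$ is not in $L_h$. Its shortest prefix outside $L_h$ lies in $M_h$ and extends at least to $g_1$. What remains lies in $(L_hG_h)^{i'}L_h$ for some $i'<i$. Hence $L_{h+1}=\bigcup_{i<b}M_h^iL_h$. This union is disjoint and the products are unambiguous, since each factor from $M_h$ is the shortest prefix outside $L_h$ of what remains. If $\omega(L_h)=\nu^h$, then $\omega(M_h)=1-1/b$, and thus $\omega(L_{h+1})=\nu^{h+1}$.
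\end{proof}

We come to the hierarchy that stores the information. A \emph{bulk letter} consists of
\begin{itemize}
\item a \emph{symbol} $\gamma\in\Gamma$;
\item a left and a right \emph{state}, each of which is \emph{active}, \emph{passive} or \emph{silent};
\item at most one \emph{message} $(\gamma',j)\in\Gamma\times\{0,\ldots,k_0+3\}$.
\end{itemize}
The integer $k_0$ will be fixed in Lemma~\ref{Lem:junction}. To \emph{advance} a message means to replace $j$ by $j+1$, or by $k_0$ if $j=k_0+3$. The images of a bulk letter with symbol $\gamma$ are the words
\[
u_0\;b_1\,u_1\,b_2\cdots u_{\Lambda-1}\,b_\Lambda\;u_\Lambda,
\]
where the $b_i$ are bulk letters with arbitrary symbols, subject to the following rules.

\emph{Messages.} The letter $b_1$ carries $(\gamma,0)$. The letter $b_2$ carries the advanced message of the parent, if there is one. The other $b_i$ carry none.

\emph{Inner gaps.} For $0<i<\Lambda$, the states of $b_i$ and $b_{i+1}$ that face $u_i$ are both active, with $u_i\in S(\ms{Kc})$; or both passive, with $u_i\in L_4$; or both silent, with $u_i=\tm\tgap$.

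\emph{Ends.} The word $u_0$ and the left state of $b_1$ depend on the left state of the parent:
\begin{center}
\begin{tabular}{l|l}
parent & possibilities for $(u_0,\text{ left state of }b_1)$\\ \hline
active & $(a,\text{ active})$ or $(a\,\ms L\,\tm\tend,\text{ silent})$, with $a\in\{\gamma,\bar\gamma\}$\\
passive & $(\text{empty},\text{ passive})$ or $(\tm\tend,\text{ silent})$\\
silent & $(\text{empty},\text{ silent})$
\end{tabular}
\end{center}
At the right end, the mirror image of this rule applies. We set $\omega(\tm{\tend,j})=\phi_j:=1-2^{-j-1}$, which is realisable.

Let $\ms B_\gamma$ be the bulk letter with symbol $\gamma$, silent states and no message, and put $\ms B=\ms B_0$. In a derivation from $\ms B_\gamma$, the bulk letters form a complete $\Lambda$-ary tree. We call its leaves \emph{cells}. The cells below a bulk letter of level $j$ form a \emph{tile of level $j$}, which inherits the symbol of that letter. The \emph{stack} of a cell is the list of the symbols of the tiles that contain it.

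Between two consecutive cells lies a \emph{junction}. It has \emph{level} $k$ if it separates two tiles of level $k$ with the same parent. Its \emph{content} is the word between the two cells together with their two facing states, and the weight of a content is the weight of its word. Let $\alpha,\beta\in\Gamma^{k+1}$ list the symbols of levels $k,k-1,\ldots,0$ to the left and to the right of the junction. The set $\mc J_k(\alpha,\beta)$ of possible contents depends on nothing else, and once the symbols are given, different junctions are filled independently. Put $m_k=\lceil(k+1)/4\rceil$.

\begin{lemma}
\label{Lem:junction}
The set $\mc J_k(\alpha,\beta)$ is the disjoint union of four classes:
\begin{enumerate}
\item[(i)] the \emph{matched} contents, which have silent states and a word in
\[
\tm{\tend,k-m}\;L_{k-m}\;\rev{\alpha|_m}\,\ms{Kc}^{k+1}\,\beta|_m\;L_{k-m}\;\tm{\tend,k-m}
\]
for some $m_k\leqslant m\leqslant k$ with $\beta|_m=f(\alpha|_m)$;
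\item[(ii)] the contents that arise from the passive option;
\item[(iii)] the contents in which at least one of the two cells is active;
\item[(iv)] the timer $\tm{\tgap,k}$.
\end{enumerate}
The weights of\/ \textup{(ii)--(iv)} do not depend on $\alpha$ and $\beta$. There are realisable weights for the timers $\tm{\tgap,k}$ and an integer $k_0$ such that
\begin{equation}
\label{Eq:A}
A_k\,:=\,\sum_{\beta\in\Gamma^{k+1}}\omega(\mc J_k(\alpha,\beta))
\end{equation}
is independent of $\alpha$, the ratios $A_{k+1}/A_k$ have period four for $k\geqslant k_0$, and the matched contents contribute a fraction $1-O(2^{-k/2})$ of $A_k$. None of these choices depends on $\Lambda$.
\end{lemma}

\begin{proof}
The passive option gives a word of $L_{k+4}$. On each side, it is followed either by a passive cell or by a timer $\tm{\tend,j}$ with $j<k$ and a silent cell. The active option gives a word of $U_k(\ms{Kc})$. On the right, it is followed either by a word of
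\[
T_{k-1}(\beta_1)\cdots T_{k-m}(\beta_m)\,L_{k-m}\,\tm{\tend,k-m}\qquad(1\leqslant m\leqslant k)
\]
and a silent cell, or by a word of $T_{k-1}(\beta_1)\cdots T_0(\beta_k)$ and an active cell. The left side is analogous.

If the active option leaves both cells silent, the word between the two timers lies in $L_j\,Y_k(\alpha|_m,\beta|_{m'})\,L_{j'}$ with $j,j'<k$. By Lemma~\ref{Lem:atoms}(1), such a content is either matched, or this word lies in $L_{k+3}G_{k+3}L_{k+3}\subset L_{k+4}$. In the latter case, the content already belongs to class (ii). In a matched word, exactly one of the segments between consecutive letters $\ms L$ is not an atom. So matched contents are not in class (ii), and the products in (i) are unambiguous and disjoint for different $m$. This proves the decomposition.

In class (iii), the part of the word that contains the factor from $U_k(\ms{Kc})$ reaches from an active cell to the first $\ms L$ or to the other cell. So the products are unambiguous here as well. Classes (ii) and (iii) thus have the total weight
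\[
r_k\,=\,\nu^{k+4}\Bigl(1+\sum_{j<k}\phi_j\Bigr)^2+2\eta\,e_{k+1}\bigl(e_k^2+2e_kd_k\bigr),
\]
where $e_0=1$, $d_0=0$, $e_{k+1}=\lambda_ke_k$ and $d_{k+1}=\lambda_k(d_k+\phi_k\nu^k)$. By Lemma~\ref{Lem:sequences}(1), the sequences $e_k$ and $\nu^{-k}d_k$ lie in $\mc T_1$. The matched contents contribute
\[
g_k\,=\,\sum_{m=m_k}^k g_{k,m}\,\phi_{k-m}^2,\qquad g_{k,m}\,=\,3^{k+1-m}\,\eta\,\varepsilon^{2m+k+1}\,\nu^{2(k-m)},
\]
to the sum in \eqref{Eq:A}. The ratio $g_{k,m+1}/g_{k,m}$ is the constant $\kappa=\varepsilon^2/(3\nu^2)$. Put
\[
A_k^\circ=\frac{g_{k,m_k}}{1-\kappa},\qquad j_k=k-m_k,\qquad D_k=2^{-j_k}g_{k,m_k}.
\]
We have $\phi_j^2=1-2^{-j}+4^{-j-1}$. Summing geometric series shows that, for $k\geqslant1$, the quotient $(A_k^\circ-g_k)/D_k$ equals $(1-2\kappa)^{-1}$ plus a fixed rational combination of $2^{-j_k}$ and $(2\kappa)^{j_k}$.

The sequence $3^{k+1}\nu^k/D_k$ is quasi-geometric. When $k$ increases by four, it is multiplied by $24N^6/\nu^2\leqslant96/N^2<1$. Hence $3^{k+1}r_k/D_k$ is tame, and
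\[
A^\circ_k-g_k-3^{k+1}r_k\,=\,D_k\bigl((1-2\kappa)^{-1}+u_k\bigr)
\]
with $(u_k)$ tame. Choose $k_0$ such that this is positive for $k\geqslant k_0$. For these $k$, let $3^{k+1}\omega(\tm{\tgap,k})$ be this number, and for $k<k_0$, put $\omega(\tm{\tgap,k})=1$. These weights are realisable by Lemma~\ref{Lem:sequences}(2). For $k\geqslant k_0$, we get $A_k=A_k^\circ$ and $1-g_k/A_k=O(2^{-j_k})$.
\end{proof}

A bulk letter gets the weight $1/A_0$ if it has no message, and $A_j/(A_0A_{j+1})$ if it has the message $(\gamma',j)$. This completes the model.

By \eqref{Eq:A}, we can fill a tile at random from left to right. At a junction of level $k$, given $\alpha$, we choose $\beta$ and a content $z\in\mc J_k(\alpha,\beta)$ with probability $\omega(z)/A_k$. We call this the \emph{junction rule}. The class of $z$ has a distribution that does not depend on $\alpha$. In the matched case, so does $m$, and $\beta$ consists of $f(\alpha|_m)$ followed by uniformly random symbols. In the other cases, $\beta$ is uniformly random.

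\begin{prop}
\label{Prop:tile}
A word $w\in\varrho^k(\ms B_\gamma)$ determines the symbols of all tiles and the contents of all junctions. Given the stack of its first cell, the junction rule produces $w$ with probability $A_k\,\omega(w)$. In particular, $\omega(\varrho^k(\ms B_\gamma))=3^k/A_k$.
\end{prop}

\begin{proof}
Every tile of level $j+1\geqslant1$ sends its symbol to a cell whose position is fixed by the tree, and different tiles use different cells. This gives the first claim. The message is advanced $j$ times, so it contributes the factor $A_j/A_{j+1}$ to the weight. Let $Z_k$ be the product of the weights of all cells and of one factor $A_j$ for each junction of level $j$. Then $Z_0=1/A_0$ and
\[
Z_{k+1}\,=\,Z_k^\Lambda\,A_k^{\Lambda-1}\,A_k/A_{k+1},
\]
so $Z_k=1/A_k$. The probability of $w$ is $\omega(w)/Z_k$. There are $3^k$ stacks with top symbol $\gamma$.
\end{proof}

\section{Main results}
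\label{Sec:main}

We first replace the timers by words over a finite alphabet, in a way that keeps all weights and makes the substitution primitive. We then show that $P\leqslant0$ and construct uncountably many ergodic measures with $P_\mu\geqslant0$.

We introduce three kinds of \emph{auxiliary} letters. There is a letter $\ms I$ of weight $1$. A \emph{constant letter} $\ms O$ has a prescribed positive rational weight and the rule $\ms O\mapsto\ms{OI}$. To \emph{implement} a realisable sequence, we take one \emph{variable letter} $\ms F$ for each coordinate of its recursion, with the initial value as its weight. For each monomial in the recursion for this coordinate, we add the rule $\ms F\mapsto\ms O\,u\,\ms I$. Here, $u$ is the monomial written as a word in the variable letters, and $\ms O$ is a new constant letter whose weight is the coefficient.

For each type $\tau$, let $\ms F_\tau$ implement $h\mapsto\omega(\tm{\tau,h})$, using the same letter for all plain types. Let $\ms E$, $\ms E'$ and $\ms E''$ implement $\Lambda^{-k-1}$, $3^{-k}A_k$ and $1-\Lambda^{-k-1}$, respectively. For $\ms E$ and $\ms E''$, we use the obvious recursions of degree one. With new constant letters $\ms O_\tau$, $\ms O'$ and $\ms O''$ of weight $1$, we set
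\[
\ms I\,\mapsto\,\ms O'\,\ms E\,\ms E'\,\ms B\ \mid\ \ms O''\,\ms E'',
\qquad\qquad
\Pi_{\tau,h}\,=\,\vartheta^h(\ms O_\tau\ms F_\tau).
\]
The words in $\Pi_{\tau,h}$ are called \emph{packets}. The rules of $\vartheta$ for the other letters are those of $\varrho$, with each timer $\tm{\tau,h}$ replaced by any word of $\Pi_{\tau,h}$. This is not circular. The rules of $\varrho$ for these letters only contain timers of age at most $2$, and the corresponding packets are computed from the rules for auxiliary letters alone. For every $k$ and every non-auxiliary letter $a$, the set $\vartheta^k(a)$ then arises from $\varrho^k(a)$ by the same replacement.

We keep only the letters that can be reached from $\ms B$. There is a bound $D\geqslant2$, independent of $\Lambda$, for the lengths of the images of all letters other than bulk letters. We fix $\Lambda>D^2$.

\begin{prop}
\label{Prop:closing}
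The random substitution $\vartheta$ is primitive. The sets $\Pi_{\tau,h}$ are disjoint, their union is a prefix code, and $\omega(\Pi_{\tau,h})=\omega(\tm{\tau,h})$. So the replacement of timers by packets is injective and preserves the weights of sets. Moreover, $\omega(\vartheta^k(a))$ grows at most exponentially in $k$ for every letter $a$.
\end{prop}

\begin{proof}
Every non-auxiliary letter leads to a packet, every auxiliary letter leads to $\ms I$, and $\ms I$ leads to $\ms B$. Since also $\ms G\in\vartheta(\ms G)$, we get primitivity.

We claim that, for $\ms B$ and for all auxiliary letters, the inflation words of each level form a prefix code of the intended weight. This weight is $3^k/A_k$ for $\ms B$, it is constant for $\ms I$ and the constant letters, and it is the implemented value for a variable letter.

Suppose that the claim holds for $\ms B$ up to level $k$, which is clear for $k=0$. Different images of an auxiliary letter start with different constant letters, and every inflation word of a constant letter starts with that letter. So the claim passes from the letters in the images to the letter itself, one level higher. For $\ms I$, the new weight is $\Lambda^{-j-1}+(1-\Lambda^{-j-1})=1$. We obtain the claim for $\ms I$ up to level $k+1$, and for the other auxiliary letters up to level $k+2$. Now
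\[
\Pi_{\tau,h}\,=\,\ms O_\tau\,\vartheta^0(\ms I)\,\vartheta^1(\ms I)\cdots\vartheta^{h-1}(\ms I)\,\vartheta^h(\ms F_\tau),
\]
and the words of $\vartheta^h(\ms F_\tau)$ and $\vartheta^h(\ms I)$ start with different letters. The assertions about packets follow for all ages $h\leqslant k+2$.

A junction of level $k$ only contains timers of age at most $k+2$, so these are all the packets needed for $\vartheta^{k+1}(\ms B)$. The words of $\varrho^{k+1}(\ms B)$ form a prefix code, since each ends with its $\Lambda^{k+1}$-th bulk letter. Packets start with an auxiliary letter, so the replacement preserves this property. It also preserves the weight, which is given by Proposition~\ref{Prop:tile}. This completes the induction.

The growth bound holds for auxiliary letters by the definition of realisability. For cluster letters, it follows from \eqref{Eq:small}, and for $\ms G$ and $\ms L$ from Lemma~\ref{Lem:layers}. For a bulk letter, it follows from Proposition~\ref{Prop:tile}, because a message contributes a bounded factor and each outer state adds a set of words of weight $O(\nu^k)$.
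\end{proof}

From now on, the junction rule includes the replacement of each timer by an independent packet, chosen with probability proportional to its weight. Proposition~\ref{Prop:tile} remains valid for $\vartheta$. The mean length $\bar z_k$ of the word in a junction of level $k$ does not depend on $\alpha$.

\begin{lemma}
\label{Lem:length}
We have $\sum_k\Lambda^{-k}\bar z_k<\infty$.
\end{lemma}

\begin{proof}
Choose inflation words with probability proportional to their weight. The mean length in $\vartheta^k(\ms B)$ is $\Lambda^kx_k$, where $x_k=1+(\Lambda-1)\sum_{j<k}\Lambda^{-j-1}\bar z_j$. Let $\ell_h$ be the largest mean length at level $h$ among the auxiliary letters. A letter $\ms I$ of level $h+1$ produces $\ms B$ with probability $\Lambda^{-h-1}$. Thus $\ell_{h+1}\leqslant D\ell_h+x_h$, which gives $\ell_{h+1}\leqslant2D^{h+1}x_h$.

The images of $\ms O_\tau$ and $\ms F_\tau$ consist of auxiliary letters. So a packet of age at most $k+2$ has mean length at most $4D^{k+2}x_k$. Before the replacement, a junction of level $k$ contains $O(D^k)$ letters. Hence $\bar z_k\leqslant CD^{2k}x_k$ for some $C$, and $x_{k+1}\leqslant x_k\bigl(1+C(D^2/\Lambda)^k\bigr)$. Since $\Lambda>D^2$, the sequence $(x_k)$ is bounded.
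\end{proof}

\begin{prop}
\label{Prop:upper}
The weighted random substitution $\vartheta$ satisfies $P\leqslant0$.
\end{prop}

\begin{proof}
Every subword of an inflation word of level $j\geqslant1$ is a product of $O(j)$ inflation words of levels at most $j$. By Proposition~\ref{Prop:closing}, all these subwords together have weight $\exp(O(j^2))$.

Call the bulk letters and the auxiliary letters \emph{long}, and the others \emph{short}. Every image of a long letter contains at least two long letters, so its inflation words of level $j$ have length at least $2^j$. Given $n$, let $j$ be minimal with $2^j>n$. By primitivity, each $w\in\mc L_n$ occurs in an inflation word of $\ms B$ of level larger than $j$. Cutting at level $j$, we get $w=w'w''w'''$, with possibly empty factors. Here, $w'$ and $w'''$ are subwords of inflation words of level $j$, and $w''$ descends from consecutive short letters of level $j$.

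Auxiliary letters only produce long letters. Thus, every short letter lies in a junction of the tree below some copy of $\ms B$. Junctions are delimited by bulk letters, so consecutive short letters lie in the same junction. Therefore, $w''$ arises by the replacement of timers from a subword of a junction word of $\varrho$. This subword contains no timer of type $\tend$ or $\tgap$, since those are created by bulk letters.

Split this subword at the letters $\ms L$. All resulting segments are atoms, with at most three exceptions: the first segment, the last one, and the one that contains the factor from $U_k(\ms{Kc})$. An exceptional segment is an atom or a word in cluster letters and timers of plain type. By \eqref{Eq:small}, the possible exceptional segments have finite total weight. The atoms have total weight $1$, and there are at most $n+1$ segments. So the possible words $w''$ have total weight $O(n^2)$. Altogether, $\omega(\mc L_n)\leqslant\exp(O(\log^2n))$.
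\end{proof}

To construct the measures, we run the junction rule on the whole line. Let $y$ be a Haar-distributed $\Lambda$-adic integer, and let $\xi=(\xi_i)_{i\in\mathbb Z}$ be an i.i.d.\ sequence of uniform variables, independent of $y$. The map $(y,(\xi_i))\mapsto(y+1,(\xi_{i+1}))$ is ergodic, being the product of an odometer and a Bernoulli shift. The cells are the integers, and tiles of level $k$ start at the cells $i$ with $\Lambda^k\mid y+i$. The junction between $i-1$ and $i$ almost surely has a finite level $k(i)$.

A stack is now an element of $\Gamma^{\mathbb N_0}$, indexed by the level. At junction $i$, the symbols of levels above $k(i)$ are kept. The others, and the content, are chosen by the junction rule, with $\xi_i$ as the source of randomness. We arrange that $\xi_i$ and $k(i)$ alone determine the class, the value of $m$ and the uniformly random symbols of $\beta$. They also determine the junction word, apart from the values in $\Gamma$ that are copied from $\alpha$ and $\beta$. Since the packets of plain type differ only in their first letter, they determine its length.

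Let $k_n'=n(n+1)/2$, and let \emph{block $n$} consist of the $n+1$ levels $k'_n,\ldots,k'_{n+1}-1$. For $\theta\in\{0,1\}^{\mathbb N}$, the \emph{target stack} is the stack that spells $\theta_1\cdots\theta_n2$ in block $n$, read downwards, for every $n\geqslant0$.

\begin{lemma}
\label{Lem:storage}
For every $\theta$, there is an assignment of stacks to all cells that obeys the junction rule and is a measurable, shift-equivariant function of $(y,\xi)$. The stack of cell $i$ depends only on $y$ and $(\xi_j)_{j\leqslant i}$. Almost surely, it agrees with the target stack at all but finitely many levels.
\end{lemma}

\begin{proof}
Call a tile of level $k'_n$ an \emph{$n$-tile}. It consists of $\Lambda^n$ tiles of level $k'_{n-1}$, which are separated by junctions with levels in block $n-1$. It is \emph{regular} if all its inner junctions of level at least $k'_{n-2}$ are matched. This depends only on $(y,\xi)$. It is \emph{primed} if the stack of its first cell agrees with the target in blocks $n-1$ and $n-2$.

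Let $n$ be so large that $m_k\geqslant3n$ for all $k\geqslant k'_{n-2}$, and go through a regular, primed $n$-tile from left to right. Junctions with levels below block $n-2$ do not change blocks $n-1$ and $n-2$. Neither does a junction with level in block $n-2$, because $f$ preserves everything up to the first $2$. At a junction with level in block $n-1$, the word $\alpha$ starts with $u\,2\,\theta_1\cdots\theta_{n-2}\,2$, where $u\in\{0,1\}^*$. Thus,
\[
\beta|_m\,=\,(u\,2\,\theta_1\cdots\theta_{n-2}\,2\,\theta_1\cdots\theta_{n-3}\,222\cdots)|_m .
\]
So blocks $n-1$ and $n-2$ agree with the target throughout the $n$-tile, and each of its $(n-1)$-tiles except the first is primed. On each of these $(n-1)$-tiles, the symbols of all levels below $k'_{n-1}$ are moreover determined by $\theta$, $y$ and $\xi$.

Let $E_n$ be the event that the $n$-tile containing cell $0$ is regular and that cell $0$ is not in its first $(n-1)$-tile. By Lemma~\ref{Lem:junction}, the complement of $E_n$ has probability at most
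\[
\Lambda^{-n}+O\bigl(\Lambda^{2n}\,2^{-k'_{n-2}/2}\bigr),
\]
which is summable. Almost surely, $E_n$ therefore holds for all large $n$.

For each $r$, define an approximation by placing the target stack in the first cell of every $r$-tile and applying the junction rule inside these tiles. Suppose that $n$ is large and that $E_{n'}$ holds for all $n'\geqslant n$. By downward induction, the $n$-tile containing cell $0$ is primed in every approximation with $r\geqslant n$. Hence all these approximations agree, at the levels below $k'_{n-1}$, on the $(n-1)$-tile containing cell $0$.The tiles containing cell $0$ almost surely exhaust $\mathbb Z$. So the approximations stabilise at every cell and level. Their limit obeys the junction rule and agrees with the target in all high blocks. It inherits the equivariance and the dependence on the past from the approximations.
\end{proof}

The stacks and contents determine a bulk letter for every cell, including its states and its message. Let $w_i$ be the word of junction $i$ followed by the letter of cell $i$. The process $(w_i)_{i\in\mathbb Z}$ is stationary and ergodic. By Lemma~\ref{Lem:length}, its words have a finite mean length $\bar\ell$, which does not depend on $\theta$. The tower over this process with height $|w_0|$ thus projects to an ergodic shift-invariant measure $\mu_\theta$ on sequences of letters. For a word $u$, the number $\bar\ell\,\mu_\theta([u])$ is the expected number of occurrences of $u$ in $\cdots w_{-1}w_0w_1\cdots$ that start in $w_0$.

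\begin{prop}
\label{Prop:measures}
The measures $\mu_\theta$ are pairwise distinct. Each of them has support $\mathbb X$ and satisfies $P_{\mu_\theta}\geqslant0$.
\end{prop}

\begin{proof}
Take the word from the first to the last cell of the level-$k$ tile that contains cell $0$. Make its two outer states silent, and delete any message that comes from outside the tile. The resulting word $W_k$ lies in $\vartheta^k(\ms B_\gamma)$ for some $\gamma$. At most three cells were changed, and almost surely a given cell is changed for only finitely many $k$. Hence $\mu_\theta(\mathbb X)=1$. Every legal word occurs in a word of $\vartheta^h(\ms B)$ for some $h$, and therefore in a packet from $\Pi_{\tgap,h+2}$. Each such packet appears with positive probability, so all legal words have positive measure.

Condition on $y$ and on the $\xi_i$ up to the left end of the tile. This fixes the stack of its first cell, so Proposition~\ref{Prop:tile} gives
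\begin{equation}
\label{Eq:gibbs}
\mathbb P(W_k=w)\,\leqslant\,A_k\,\omega(w)\qquad\text{for all words }w.
\end{equation}
Let $\pi_r$ be the $r$-step Markov approximation of $\mu_\theta$. Its entropy tends to $h(\mu_\theta)$ as $r\to\infty$, and it is positive on all legal words. By the ergodic theorem, almost surely,
\[
\lim_{k\to\infty}\frac1{|W_k|}\log\frac{\omega(W_k)}{\pi_r([W_k])}\,=\,h(\pi_r)+\sum_a\mu_\theta([a])\log\omega(a)\,=:\,c_r.
\]
Suppose that $c_r<0$. With probability tending to $1$, the word $W_k$ is then among the words $w$ with $|w|\geqslant\Lambda^k$ and $\omega(w)\leqslant\mathrm e^{c_r|w|/2}\,\pi_r([w])$. By \eqref{Eq:gibbs}, this has probability at most $A_k\sum_{n\geqslant\Lambda^k}\mathrm e^{c_rn/2}$. That bound tends to $0$, because $A_k$ grows only exponentially. So $c_r\geqslant0$ for all $r$, and $P_{\mu_\theta}\geqslant0$.

Finally, let $\theta\neq\theta'$. Exchanging them if necessary, there are arbitrarily high levels $k$ at which the target stack is $0$ for $\theta$ and $1$ for $\theta'$. Run both processes with the same $(y,\xi)$, and count the occurrences of $u=\ms{Kc}^{k+1}0$. Each lies within a junction word. The junction words of the two processes differ only in the values copied from $\alpha$ and $\beta$, and $\beta$ is the same in both processes unless the junction is matched. So the counts can differ only at matched junctions of level $k$. There, $u$ occurs at the centre if and only if the next tile of level $k$ has the symbol $0$. Thus,
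\[
\bar\ell\,\bigl(\mu_\theta([u])-\mu_{\theta'}([u])\bigr)\,=\,\mathbb P(k(0)=k)\,(p_k-p'_k),
\]
where $p_k$ and $p_k'$ are the probabilities, in the two processes, that a junction of level $k$ is matched and is followed by a level-$k$ tile with symbol $0$. A fraction $1-1/\Lambda$ of the tiles of level $k$ follow a junction of level $k$. By Lemmas~\ref{Lem:junction} and~\ref{Lem:storage}, we therefore have $p_k\to1$ and $p'_k\to0$ along these levels. Hence $\mu_\theta\neq\mu_{\theta'}$.
\end{proof}

We can now put the pieces together.

\begin{theorem}
\label{Thm:main}
There is a primitive random substitution on a finite alphabet whose subshift is topologically mixing and has continuum many ergodic measures of maximal entropy with full support. Its topological entropy is $\log q$ for an integer $q\geqslant2$.
\end{theorem}

\begin{proof}
Propositions~\ref{Prop:upper} and~\ref{Prop:measures} give $0\leqslant P_{\mu_\theta}\leqslant P\leqslant0$ for every $\theta\in\{0,1\}^{\mathbb N}$.

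To see that $\mathbb X$ is mixing, let $u$ and $v$ be legal. For some $k\geqslant1$, both occur in words of $\vartheta^k(\ms G)$. The word $\ms G(\ms{LG})^i$ is legal for every $i$. Apply $\vartheta^k$ to it so that its first letter produces a word containing $u$, its last letter produces a word containing $v$, and all other letters stay unchanged. Alternatively, turn one inner $\ms G$ into the two-letter packet $\ms O_{\ms G}\ms F_{\ms G}$ in the last step. This yields legal words $uwv$ for all sufficiently large values of $|w|$, and they occur in $\mathbb X$ by Proposition~\ref{Prop:measures}.

The theorem now follows from Fact~\ref{Fact:lift}, applied to $\vartheta$ and the measures $\mu_\theta$. Their lifts are distinct because they have distinct projections.
\end{proof}

\section{Further remarks}
\label{Sec:further}

\begin{remark}
The rules place no restriction on the symbols of the tiles, so every labelling of the tree is legal. The relation $\beta|_m=f(\alpha|_m)$ holds with high probability only because the words that violate it, apart from the light class (iii), are already produced by the passive option. If words were counted once for each derivation, the weight of a junction would not depend on $\alpha$ and $\beta$ at all. The measures $\mu_\theta$ thus owe their existence to the overlaps discussed in \cite{gohlke}. Distinct ergodic measures are linearly independent, so the simplex of measures of maximal entropy is infinite-dimensional. In particular, it cannot be parametrised by the entrance laws of a Markov chain with finitely many states, and a description like that in \cite{gm} does not extend to all primitive random substitutions. \exend
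\end{remark}

\begin{remark}
The example is neither semi-compatible nor geometrically compatible, and it does not have unique realisation paths in the sense of \cite{gmrs}. Theorem~\ref{Thm:main} makes no claim about those classes. We have not classified all measures of maximal entropy of the example, and its alphabet is very large. It would be interesting to know whether two letters suffice, and whether the number of ergodic measures of maximal entropy can be countably infinite. \exend
\end{remark}

\end{document}
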